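\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathscr S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Id}{\mathbf 1}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{From local flips to Noether currents:\\ a short proof for the free scalar field in 4 dimensions}
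\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morsella and Tomassini proved that the Noether current of a free charged scalar field of mass $m\geq0$ is the pointlike limit of local charges built from the flip of the doubled theory. We give a short, self-contained proof of their theorem, based on the fact that the local charge is the second quantization of $\sin^2(\pi A/2)$ for a bounded one-particle operator $A$. Convergence is obtained on the whole domain of the number operator.
\end{abstract}

\section{Introduction}\label{sec:intro}
A net of local algebras comes without a Lagrangian, so the current belonging to a symmetry has to be extracted from the symmetry itself. The work of Doplicher, Longo and Buchholz \cite{Do,DL,BDL} shows that, under the split property, a global charge $Q$ has local versions. These act as $Q$ in a given double cone and are localized in a slightly larger one. The program of \cite{DL} is to recover the charge density by shrinking both cones by a factor $\lambda$, dividing the local charge by $\lambda^3$ and letting $\lambda\to0$. Its two-dimensional analogue was carried out by Carpi \cite{Ca} for the energy-momentum tensor of a class of conformal models.

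Morsella and Tomassini \cite{MT} obtained a result of this kind in four dimensions and without dilation invariance. They take a free charged scalar field and a unitary $W_\lambda$ which exchanges two copies of it in the smaller cone. As in D'Antoni and Longo \cite{DAL}, this unitary is obtained by exponentiating a current. The local charge $\Xi_\lambda(Q)$ is the expectation of $W_\lambda(\Id\otimes Q)W_\lambda^*$ in the vacuum of the second copy. Their main theorem \cite[thm.~3.4]{MT} states that
\begin{equation}\label{eq:intro}
\lim_{\lambda\to0}\frac1{\lambda^3}\int_{\bR^4}dx\,f(x)\,\alpha_x(\Xi_\lambda(Q))\Phi=c\,j_0(f)\Phi
\end{equation}
for $f\in\sS(\bR^4)$ and for finite particle vectors $\Phi$ with Schwartz wave functions. Here $\alpha_x$ is translation by $x$, $j_0$ is the charge density, and $c$ is given by an explicit series.

The proof in \cite{MT}, which is the only one known to us, expands $\Xi_\lambda(Q)$ by Fr\"ohlich's commutator theorem \cite{Fr}. The terms are described by four coupled sequences of kernels, living in distribution spaces designed for the purpose. These kernels and their derivatives are estimated by induction. The most delicate estimate concerns the derivative with respect to the mass, which has to be controlled down to $m=0$.

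Our proof works with a single operator instead. The smeared charge density is the second quantization $\rho(A)$ of a bounded one-particle operator $A$, and conjugation by the exponentiated current rotates the two copies of the field by the ``angle'' $\pi A/2$. Hence
\[
\Xi_\lambda(Q)=\rho\big(\sin^2(\pi A/2)\big).
\]
Since $\sin^2$ vanishes to second order at zero, the kernel of $\sin^2(\pi A/2)$ is a matrix element of a bounded operator between two explicit vectors. Its regularity and growth can be read off from those vectors, with no inductive estimate. Moreover this matrix element vanishes at zero momenta \emph{for every mass}, so it never has to be differentiated in the mass. Equation \eqref{eq:intro} then follows by dominated convergence, for all $\Phi$ in the domain of the number operator.

The map $\rho$ is the well-known quasi-free second quantization; see \cite{Lu} for fermions and \cite{Ru,La} for bosons. From \cite{MT} we retain three ideas: the use of iterated commutators, the trading of the scale $\lambda$ for the mass $\lambda m$, and the use of reflection symmetries to identify the leading term. No result of \cite{MT} is assumed. Beyond elementary Fock space calculus we need only Nelson's theorem that a symmetric operator with a dense set of analytic vectors is essentially self-adjoint \cite[thm.~X.39]{RS}.

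Section \ref{sec:bilin} introduces $\rho$ and proves a kernel estimate. Section \ref{sec:free} contains the formula for the local charge and the proof of \eqref{eq:intro}, followed by two complements on the size of $c$ and on multiplets. Appendix \ref{app:c} checks that our expression for $c$ is the series of \cite{MT}.

\section{One-particle kernels and $N$-bounds for Wick bilinears}\label{sec:bilin}
We write $\hat f(p)=(2\pi)^{-2}\int dx\,f(x)e^{ipx}$, where $px$ is the Minkowski product. The Euclidean norm of $p=(p_0,\bp)$ is $|p|$, and $C$ denotes constants whose value may change.

Let $\Sigma=\{+,-\}\times\bR^3$, with Lebesgue measure $dp$ on each of the two sheets. Let $K=L^2(\Sigma)=K_+\oplus K_-$, and let $\eps$ be the function equal to $\pm1$ on the sheet $\pm$, also regarded as an operator on $K$. When $(\pm,\bp)$ is identified with the 4-vector $p=(\pm\sqrt{|\bp|^2+m^2},\bp)$ we write $\Sigma_m$ for $\Sigma$. The space $K$ does not depend on $m$.

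On the symmetric Fock space $\sH=\Gamma(K)$ we have the vacuum $\Omega$, the number operator $N$, the space $D_0$ of finite particle vectors and the annihilators $a(p)$. Put $b(p)=a(p)$ on the upper sheet and $b(p)=a^*(p)$ on the lower one, where $p$ labels an antiparticle of 4-momentum $-p$. Then $[b(p),b^*(q)]=\eps(p)\delta(p,q)$. The charged field of mass $m\geq0$ and its charge are
\begin{equation}\label{eq:field}
\phi(x)=(2\pi)^{-3/2}\int_{\Sigma_m}\frac{dp}{\sqrt{2|p_0|}}\,e^{ipx}\,b^*(p),\qquad Q=d\Gamma(\eps).
\end{equation}

Let $\fA$ be the set of bounded operators $X$ on $K_+\oplus K_-$ whose off-diagonal blocks are Hilbert-Schmidt. It is a Banach algebra with the norm $\|X\|_\fA=\|X\|+\|X_{+-}\|_2+\|X_{-+}\|_2$. For $X\in\fA$ we set $\rho(X)=\iint dp\,dq\,X(p,q)\eps(q)\,\wick{b^*(p)b(q)}$, which means
\begin{equation}\label{eq:rho}
\begin{split}
\rho(X)=d\Gamma\big(X_{++}\oplus(-X_{--}^t)\big)&-\iint dp\,dq\,X_{+-}(p,q)\,a^*(p)a^*(q)\\
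&+\iint dp\,dq\,X_{-+}(p,q)\,a(p)a(q),
\end{split}
\end{equation}
with $t$ denoting the transpose. On the $n$-particle space the three terms have norms at most $n\|X\|$, $(n+2)\|X_{+-}\|_2$ and $n\|X_{-+}\|_2$. Thus $\rho(X)$ is defined on $D(N)$ and
\begin{equation}\label{eq:Nbound}
\|\rho(X)\Phi\|\leq\|X\|_\fA\,\|(N+2)\Phi\|.
\end{equation}
It is symmetric if $X\eps$ is self-adjoint, and $\rho(\Id)=Q$ on $D(N)$. On $D_0$ one has
\begin{equation}\label{eq:comm}
[\rho(X),\rho(Y)]=\rho([X,Y])+\Tr(Y_{-+}X_{+-}-X_{-+}Y_{+-})\,\Id.
\end{equation}
Indeed, with $b^*(u)=\int dp\,u(p)b^*(p)$ and $b(u)$ its adjoint, the canonical commutation relations give $[\rho(X),b^*(u)]=b^*(Xu)$ and $[\rho(X),b(u)]=-b(\eps X^*\eps u)$. So $[\rho(X),\rho(Y)]-\rho([X,Y])$ commutes with all creators and annihilators. It therefore equals its vacuum expectation value, which is read off from \eqref{eq:rho}. All of this holds equally with $K\otimes\bC^d$ in place of $K$, and we then keep the symbol $\rho$.

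\begin{definition}
For a continuous function $s$ on $\bR^4\times\bR^4$ and $m\geq0$ we define the kernel
\[
T_m(s)(p,q)=\frac{s(p,q)\,\eps(q)}{2\sqrt{|p_0q_0|}},\qquad p,q\in\Sigma_m.
\]
It is locally square integrable. We identify it with a bounded operator on $K$ whenever it gives the matrix elements of that operator between functions of compact support.
\end{definition}

The first part of the next lemma is a variant of \cite[lemma A.1]{MT}, which in turn refines estimates of \cite{LS}.

\begin{lemma}\label{lem:R}
There is a symmetric kernel $R\geq0$ on $\Sigma\times\Sigma$, defining an element of $\fA$, with the following properties.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{eq:symbol}
|s(p,q)|\leq C\,(|p|+|q|)\,(1+|p-q|)^{-5},
\end{equation}
then $|T_m(s)(p,q)|\leq CR(p,q)$ for all $m\geq0$. In particular $\|T_m(s)\|_\fA\leq C\|R\|_\fA$.
\item[(ii)] If a sequence of kernels with $|X_j(p,q)|\leq CR(p,q)$ converges almost everywhere to $X$, then $X_j\to X$ strongly, and $\rho(X_j)\Phi\to\rho(X)\Phi$ for all $\Phi\in D(N)$.
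\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\Sigma_m$ we have $|p|\leq\sqrt2|p_0|$, $|p_0|\leq|q_0|+|\bp-\bq|$ and $|q_0|\geq|\bq|$. Hence $|p_0/q_0|^{1/2}\leq1+|\bp-\bq|^{1/2}|\bq|^{-1/2}$, and
\begin{equation}\label{eq:ratio}
\frac{|p|+|q|}{2\sqrt{|p_0q_0|}}\leq\big(2+|\bp|^{-1/2}+|\bq|^{-1/2}\big)(1+|\bp-\bq|).
\end{equation}
Put $d(p,q)=|\bp-\bq|$ on equal sheets and $d(p,q)=|\bp|+|\bq|$ on opposite sheets. Since $|p-q|\geq d(p,q)$, the stated bound holds with
\[
R(p,q)=\big(2+|\bp|^{-1/2}+|\bq|^{-1/2}\big)\,(1+d(p,q))^{-4}.
\]
The off-diagonal blocks of $R$ are square integrable. For the diagonal ones use $|\bp|^{-1/2}\leq1+\chi(\bp)$, where $\chi\in L^2(\bR^3)$ is $|\bp|^{-1/2}$ cut off to the unit ball. They are then dominated by the integrable convolution kernel $4(1+|\bp-\bq|)^{-4}$ plus a square integrable kernel. Thus $R\in\fA$.

(ii) For $u\in K$, dominated convergence gives $X_ju\to Xu$ almost everywhere. Since $|X_ju|\leq CR|u|\in K$, it also gives convergence in norm. Likewise the transposes converge strongly, and the off-diagonal blocks converge in Hilbert-Schmidt norm. By \eqref{eq:rho}, $\rho(X_j)\to\rho(X)$ strongly on each $n$-particle space, and \eqref{eq:Nbound} extends this to $D(N)$.
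\end{proof}

For $f\in\sS(\bR^4)$ the function
\[
s_f(p,q)=\frac1{2\pi}(p_0+q_0)\hat f(p-q)
\]
satisfies \eqref{eq:symbol}. Inserting \eqref{eq:field} in the time component of the Noether current\footnote{The factor $-i$ makes $j_0$ hermitian, with space integral $Q$. It is not displayed in the statement of \cite[thm.~3.4]{MT}, but has to be understood there as well.} gives
\begin{equation}\label{eq:j}
j_0(f):=-i\,\wick{\de_0\phi\,\phi^*-\phi\,\de_0\phi^*}(f)=\rho(T_m(s_f)).
\end{equation}
For real $f$ we have $\overline{s_f(q,p)}=s_f(p,q)$, so that $T_m(s_f)\eps$ is self-adjoint.

\section{The local charge and its pointlike limit}\label{sec:free}
We first recall the construction of \cite{MT}. On $\sH\otimes\sH=\Gamma(K\otimes\bC^2)$, with number operator $\tilde N$ and finite particle space $\tilde D_0$, consider the fields $\phi_1=\phi\otimes\Id$ and $\phi_2=\Id\otimes\phi$. The current of the rotations mixing them has time component
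\[
J_0=\wick{\phi_1\de_0\phi_2^*+\phi_1^*\de_0\phi_2-\de_0\phi_1\,\phi_2^*-\de_0\phi_1^*\,\phi_2}.
\]
Fix a real $h\in\sS(\bR^4)$ with $h(x_0,-\bx)=h(x_0,\bx)$, and put $h_\lambda(x)=\lambda^{-1}h(x/\lambda)$ for $\lambda>0$. With $Z=(-1)^N$ and $P_1(\Phi_1\otimes\Phi_2)=\langle\Omega,\Phi_2\rangle\Phi_1$, define
\begin{equation}\label{eq:Xi}
W_\lambda=(\Id\otimes Z)\,e^{i\frac\pi2J_0(h_\lambda)},\qquad
\Xi_\lambda(Q)\Phi=P_1W_\lambda(\Id\otimes Q)W_\lambda^*(\Phi\otimes\Omega).
\end{equation}

In \cite{MT} one has $h=\psi\otimes\varphi$. There $\psi$ has integral 1 and support in $(-\tau,\tau)$, while $\varphi$ is radial, equals 1 on the ball $B_{r+\tau}$ and has support in $B_{r+\delta-\tau}$. For this choice $\Xi_\lambda(Q)$ is their local charge $\Xi_{\lambda O_r,\lambda O_{r+\delta}}(Q)$. The support conditions ensure localization, but play no part in the limit.

Throughout, we set
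\[
F(z)=\sin^2\frac{\pi z}2=\sum_{n\geq2}F_nz^n,\qquad F_{2n}=\frac{(-1)^{n+1}\pi^{2n}}{2\,(2n)!},\quad F_{2n+1}=0\quad(n\geq1).
\]

\begin{proposition}\label{prop:Xi}
The operator $J_0(h_\lambda)$ is essentially self-adjoint on $\tilde D_0$, and \eqref{eq:Xi} defines $\Xi_\lambda(Q)$ on $D(N)$. On this domain,
\[
\Xi_\lambda(Q)=\rho(F(A)),\qquad A=T_m(s_{h_\lambda})\in\fA.
\]
\end{proposition}

\begin{proof}
Let $\sigma=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$, $E=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$ and $L=A\otimes\sigma$. As in \eqref{eq:j}, on $D(\tilde N)$ we have
\[
J:=J_0(h_\lambda)=\rho(L),\qquad Q_2:=\Id\otimes Q=\rho(\Id\otimes E).
\]
The operator $J$ is symmetric. If $\Psi$ has at most $n$ particles, \eqref{eq:Nbound} gives
\[
\|J^k\Psi\|\leq\|L\|_\fA^k\,(n+2)(n+4)\cdots(n+2k)\,\|\Psi\|.
\]
So $\tilde D_0$ consists of analytic vectors. Hence $J$ is essentially self-adjoint on it, and $\zeta\mapsto e^{i\zeta J}\Psi$ is real analytic on $\bR$ for $\Psi\in\tilde D_0$.

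Next, $\ad_L^k(\Id\otimes E)=A^k\otimes\ad_\sigma^kE$. When \eqref{eq:comm} is applied to $L$ and this operator, the scalar term contains the factor $\Tr(\sigma\ad_\sigma^kE)$. This is zero, by inspection for $k=0$ and by cyclicity for $k\geq1$. Therefore $\ad_J^kQ_2=\rho(\ad_L^k(\Id\otimes E))$ on $\tilde D_0$.

Put $Y(\zeta)=e^{i\zeta L}(\Id\otimes E)e^{-i\zeta L}$, which is entire in $\zeta$ for the norm $\|\cdot\|_\fA$. We claim that
\begin{equation}\label{eq:weak}
\langle Q_2\Psi',e^{-i\zeta J}\Psi\rangle=\langle e^{i\zeta J}\Psi',\rho(Y(\zeta))\Psi\rangle,\qquad\Psi,\Psi'\in\tilde D_0,\ \zeta\in\bR.
\end{equation}
Both sides are real analytic in $\zeta$. Their $n$-th derivatives at $0$ agree by the algebraic identity $Q_2J^n=\sum_k\binom nk(-1)^kJ^{n-k}\ad_J^kQ_2$ on $\tilde D_0$, which proves the claim.

By \eqref{eq:Nbound}, equation \eqref{eq:weak} extends to $\Psi\in D(\tilde N)$. As $\tilde D_0$ is a core for the self-adjoint operator $Q_2$, it follows that $e^{-i\zeta J}\Psi\in D(Q_2)$ and
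\[
e^{i\zeta J}Q_2e^{-i\zeta J}\Psi=\rho(Y(\zeta))\Psi.
\]
Take $\zeta=\pi/2$ and $\Psi=\Phi\otimes\Omega$, and apply $P_1$. Since $Z\Omega=\Omega$, the left side becomes $\Xi_\lambda(Q)\Phi$. On the right, every Wick ordered term involving the second field has zero expectation in its vacuum. What remains is $\rho(Y_{11}(\pi/2))\Phi$, where $Y_{11}$ is the upper left entry with respect to $\bC^2$. Finally,
\[
e^{i\zeta L}=\begin{pmatrix}\cos\zeta A&\sin\zeta A\\-\sin\zeta A&\cos\zeta A\end{pmatrix}
\]
gives $Y_{11}(\zeta)=\sin^2\zeta A$.
\end{proof}

To describe the kernel of $F(A)$ we define, for all $p,q\in\bR^4$ and $n\geq2$,
\begin{gather}
s_{n,m}(p,q)=\int_{\Sigma_m^{n-1}}s_h(p,k_1)s_h(k_1,k_2)\cdots s_h(k_{n-1},q)\prod_{j=1}^{n-1}\frac{dk_j}{2k_{j,0}},\label{eq:chain}\\
M_m(p,q)=\sum_{n\geq2}F_n\,s_{n,m}(p,q).\label{eq:M}
\end{gather}

\begin{lemma}\label{lem:M}
The integrals \eqref{eq:chain} and the series \eqref{eq:M} converge absolutely, and the series can be differentiated once in $(p,q)$ term by term. Furthermore:
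\begin{enumerate}
\item[(i)] $M_m$ and its gradient $\nabla M_m$ in $(p,q)$ are jointly continuous in $(m,p,q)\in[0,\infty)\times\bR^8$, and $|M_m(p,q)|\leq C(1+|p|+|q|)$ with $C$ independent of $m$;
\item[(ii)] $F(T_m(s_{h_\lambda}))=T_m\big(\lambda^2M_{\lambda m}(\lambda\,\cdot,\lambda\,\cdot)\big)$;
\item[(iii)] $M_m(-q,-p)=-M_m(p,q)$, and $M_m$ is invariant under $(\bp,\bq)\mapsto(-\bp,-\bq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in\bR^4$ and $k\in\Sigma_m$ put $v_{m,q}(k)=s_h(k,q)/\sqrt{2|k_0|}$. Since $|k_0+q_0|\leq2|k_0|+|k-q|$, both $s_h(k,q)$ and $\nabla_qs_h(k,q)$ are bounded by $C(1+|k_0|)(1+|k-q|)^{-3}$. Using $|\bk|\leq|k_0|\leq(1+|q|)(1+|k-q|)$ we get, uniformly in $m$,
\[
|v_{m,q}(k)|+|\nabla_qv_{m,q}(k)|\leq C(1+|q|)^{1/2}\,\frac{1+|\bk|^{-1/2}}{(1+|\bk-\bq|)^{2}}.
\]
The fraction is bounded in $L^2(d\bk)$ uniformly in $\bq$, and for bounded $\bq$ it has a fixed square integrable majorant. Hence $\|v_{m,q}\|\leq C(1+|q|)^{1/2}$. By dominated convergence, $q\mapsto v_{m,q}\in K$ is of class $C^1$, and $v_{m,q}$ and $\nabla_qv_{m,q}$ are norm continuous in $(m,q)$.

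Let $A_m=T_m(s_h)$. Then \eqref{eq:chain} reads
\begin{equation}\label{eq:sandwich}
s_{n,m}(p,q)=\langle v_{m,p},\eps A_m^{n-2}v_{m,q}\rangle,
\end{equation}
and the integral converges absolutely because the kernel of $A_m$ is dominated by $CR$. By lemma \ref{lem:R}, $A_m$ is uniformly bounded and strongly continuous in $m$. So $s_{n,m}$ and its gradient are jointly continuous. Since $F$ is entire, the series \eqref{eq:M} and the series of gradients converge absolutely and locally uniformly in $(m,p,q)$, and $|M_m(p,q)|\leq C\|v_{m,p}\|\|v_{m,q}\|$. This proves the first assertions and (i).

(ii) Composition of kernels gives $A_m^n=T_m(s_{n,m})$, and summing over $n$ gives $F(A_m)=T_m(M_m)$. Apply this with $h_\lambda$ in place of $h$. We have $s_{h_\lambda}(p,q)=\lambda^2s_h(\lambda p,\lambda q)$, and the substitution $k'=\lambda k$ carries $\Sigma_m$ to $\Sigma_{\lambda m}$ with $dk/k_0=\lambda^{-2}dk'/k'_0$. So the integral \eqref{eq:chain} for $h_\lambda$ equals $\lambda^2s_{n,\lambda m}(\lambda p,\lambda q)$.

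(iii) Both symmetries hold for $s_h$. In $s_{n,m}(-q,-p)$ substitute $k_j\to-k_{n-j}$. The integrand produces $n$ minus signs and the measures $n-1$, which gives the first symmetry. For the second, substitute $\bk_j\to-\bk_j$.
\end{proof}

We come to the main result. It is \cite[thm.~3.4]{MT}, with the domain enlarged to $D(N)$.

\begin{theorem}\label{thm:main}
For every $m\geq0$, $f\in\sS(\bR^4)$ and $\Phi\in D(N)$,
\[
\lim_{\lambda\to0}\frac1{\lambda^3}\int_{\bR^4}dx\,f(x)\,\alpha_x(\Xi_\lambda(Q))\Phi=c\,j_0(f)\Phi
\]
in norm, where
\begin{equation}\label{eq:c}
c=(2\pi)^3\,\frac{\de M_0}{\de p_0}(0,0).
\end{equation}
This constant depends only on $h$, and equals the series \eqref{eq:cMT} of \cite{MT}.
\end{theorem}

\begin{proof}
Let $0<\lambda\leq1$ and $G_\lambda(p,q)=\lambda^{-1}M_{\lambda m}(\lambda p,\lambda q)$. By lemma \ref{lem:M}(iii), $M_{\lambda m}(0,0)=0$, so that
\[
G_\lambda(p,q)=\int_0^1dt\,(p,q)\cdot(\nabla M_{\lambda m})(t\lambda p,t\lambda q).
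\]
The same symmetries show that at the origin $\de_{p_0}M_0=\de_{q_0}M_0$, while the spatial derivatives vanish. Lemma \ref{lem:M}(i) now gives
\begin{equation}\label{eq:G}
\lim_{\lambda\to0}G_\lambda(p,q)=\frac{c}{(2\pi)^3}(p_0+q_0),\qquad|G_\lambda(p,q)|\leq C(|p|+|q|),
\end{equation}
with $C$ independent of $\lambda$. For the bound, use the integral formula when $\lambda(|p|+|q|)\leq1$, and the growth estimate on $M_{\lambda m}$ otherwise. By \eqref{eq:G}, the functions
\[
g_\lambda(p,q)=(2\pi)^2\hat f(p-q)\,G_\lambda(p,q)
\]
satisfy \eqref{eq:symbol} uniformly in $\lambda$ and converge pointwise to $c\,s_f$.

Proposition \ref{prop:Xi} and lemma \ref{lem:M}(ii) say that $\lambda^{-3}\Xi_\lambda(Q)=\rho(T_m(G_\lambda))$. Translation by $x$ multiplies the kernel by $e^{i(p-q)x}$, and therefore
\begin{equation}\label{eq:smear}
\frac1{\lambda^3}\int dx\,f(x)\,\alpha_x(\Xi_\lambda(Q))\Phi=\rho(T_m(g_\lambda))\Phi.
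\end{equation}
To justify this, note that translations commute with $N$. By \eqref{eq:Nbound}, the left side is then a Bochner integral and both sides are $N$-bounded. So it suffices to compare matrix elements between symmetrized products of compactly supported wave functions. Such a matrix element of $\rho(X)$ is a fixed finite linear combination of numbers $\langle u,Xw\rangle$ with $u,w$ of compact support, and for these the identity is Fubini's theorem.

By lemma \ref{lem:R}, the right side of \eqref{eq:smear} converges to $c\,\rho(T_m(s_f))\Phi=c\,j_0(f)\Phi$. The equality of \eqref{eq:c} and \eqref{eq:cMT} is proposition \ref{prop:c}.
\end{proof}

As in \cite[prop.~3.5]{MT}, one sees that the limit is non-trivial by making the time smearing sharp. The computation is theirs, rewritten in our notation.

\begin{proposition}\label{prop:vol}
Let $h(x)=\tau^{-1}\psi_1(x_0/\tau)\varphi(\bx)$, with $\psi_1,\varphi$ real test functions, $\int\psi_1=1$ and $\varphi$ even. The corresponding constant $c(\tau)$ satisfies
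\[
\lim_{\tau\to0}c(\tau)=\int_{\bR^3}d\bx\,\sin^2\frac{\pi\varphi(\bx)}2.
\]
\end{proposition}

\begin{proof}
With unitary Fourier transforms, $\hat h(k)=\hat\psi_1(\tau k_0)\hat\varphi(\bk)$, which also makes sense at $\tau=0$. The following bounds are uniform in $\tau\in[0,1]$. By \eqref{eq:ratio}, all four blocks of $A_0$ are dominated by $CR_{++}$. For $\bq=0$ and $|q_0|\leq1$, the functions $v_{0,q}$ and $\de_{q_0}v_{0,q}$ are dominated by $C(1+|\bk|)|\bk|^{-1/2}|\hat\varphi(\bk)|$. By \eqref{eq:sandwich} and dominated convergence, \eqref{eq:c} is thus continuous in $\tau\in[0,1]$.

At $\tau=0$ we have $s_h(p,q)=(2\pi)^{-3/2}(p_0+q_0)\hat\varphi(\bp-\bq)$. Since
\[
\sum_{k_0=\pm|\bk|}\frac{(p_0+k_0)(k_0+q_0)}{2k_0}=p_0+q_0,
\]
the integral \eqref{eq:chain} is a convolution, equal to $(2\pi)^{-3/2}(p_0+q_0)\widehat{\varphi^n}(\bp-\bq)$. Hence $c(0)=\sum_nF_n\int\varphi^n=\int F(\varphi)$.
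\end{proof}

In particular, if $\varphi$ equals 1 near $\bar B_r$ and has support in $B_{r+\delta}$, then $\operatorname{vol}B_r<c(\tau)<\operatorname{vol}B_{r+\delta}$ for small $\tau$. (The constant is real, because $\overline{M_0(p,q)}=M_0(q,p)$ and $\de_{p_0}M_0=\de_{q_0}M_0$ at the origin.)

Multiplets need no further estimates. For $d$ complex fields, replace $K$ by $K\otimes\bC^d$. A generator of the gauge group is then $\rho(\Id\otimes t)$ with $t$ a hermitian matrix. The proof of proposition \ref{prop:Xi}, with $\Id\otimes\sigma$ and $t\otimes E$ in place of $\sigma$ and $E$, gives the local charge $\rho(F(A)\otimes t)$. The proof of theorem \ref{thm:main} gives the limit $c\,\rho(T_m(s_f)\otimes t)$, which is $c$ times the corresponding current. For a real multiplet, regard two independent copies as the real and imaginary parts of a complex one. The global charge, $J_0$, the local charge and the current are sums of identical contributions from the two copies, and the result follows by taking the vacuum expectation in one of them.

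\section{Summary and outlook}
The local charge of \cite{MT} is the second quantization of $\sin^2(\pi A/2)$. Its pointlike limit amounts to the first order Taylor expansion of one function $M_m(p,q)$ at $p=q=0$. Symmetry removes the constant term and makes the linear term proportional to $p_0+q_0$, which is the kernel of the charge density. The mass enters only through the continuity of $A_m$ and $v_{m,q}$.

The argument relies on the local flip being a Bogoliubov transformation. It gives no information on the canonical local charges of \cite{DL,BDL} or on interacting theories, where a substitute for proposition \ref{prop:Xi} would be needed.

\appendix
\section{Series form of the normalization constant}\label{app:c}
In \cite{MT} the constant is expressed through functions $\hat K^{l,j}_n$ on $\bR^8$, with $l,j\in\{0,1\}$; we omit their mass index, which is zero here. Put $H(p,q)=(2\pi)^{-2}\hat h(p+q)$ and
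\[
\hat C^{l,j}(u,w)(p,q)=\pi\int_{\Sigma_0}\frac{dk}{k_0}\,(-ik_0)^l(ik_0)^j\,u(p,-k)\,w(k,q).
\]
The definition is $\hat K_1^{1,0}=-\hat K_1^{0,1}=H$, $\hat K_1^{0,0}=\hat K_1^{1,1}=0$ and
\begin{equation}\label{eq:rec}
\hat K^{l,j}_{n+1}=i(-1)^n\sum_{r=0}^1\Big[(-1)^{l+1}\hat C^{1-l,r}(H,\hat K_n^{r,j})+(-1)^j\hat C^{r,1-j}(\hat K_n^{l,r},H)\Big].
\end{equation}
Each integral contains the rapidly decreasing factor $\hat h$, so by induction these functions are smooth with polynomially bounded derivatives.

\begin{proposition}\label{prop:c}
The constant \eqref{eq:c} equals
\begin{equation}\label{eq:cMT}
-(2\pi)^4\sum_{n=1}^\infty\frac{\pi^{2n}}{4^n(2n)!}\bigg[\hat K^{0,1}_{2n}(0,0)+i\frac{\de\hat K^{0,0}_{2n}}{\de p_0}(0,0)\bigg].
\end{equation}
\end{proposition}

\begin{proof}
Let $S_n(p,q)=\sum_{l,j}(ip_0)^l(-iq_0)^j\hat K_n^{l,j}(p,-q)$. Then $S_1=\frac i{2\pi}s_h$, and summing \eqref{eq:rec} over $l,j$ with these weights gives
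\[
S_{n+1}(p,q)=i\pi(-1)^n\int_{\Sigma_0}\frac{dk}{k_0}\,\big[S_1(p,k)S_n(k,q)+S_n(p,k)S_1(k,q)\big].
\]
Setting $s_{1,0}=s_h$, we obtain $S_n=\frac i{2\pi}\gamma_ns_{n,0}$ with $\gamma_1=1$ and $\gamma_{n+1}=2(-1)^{n+1}\gamma_n$. Hence $\gamma_{2n}=(-1)^{n+1}4^n/2$, that is,
\begin{equation}\label{eq:S}
\frac{\pi^{2n}}{4^n(2n)!}\,S_{2n}=\frac i{2\pi}\,F_{2n}\,s_{2n,0}.
\end{equation}

Write $\tilde u(p,q)=u(q,p)$. The substitution $k\to-k$ shows that $\hat C^{l,j}(u,w)(q,p)=-\hat C^{j,l}(\tilde w,\tilde u)(p,q)$. As $\tilde H=H$, induction in \eqref{eq:rec} gives $\hat K^{l,j}_n(q,p)=-\hat K^{j,l}_n(p,q)$. In particular $\hat K_n^{1,0}(0,0)=-\hat K_n^{0,1}(0,0)$, so the bracket in \eqref{eq:cMT} is $i\,\de_{p_0}S_{2n}(0,0)$. By \eqref{eq:S}, the series \eqref{eq:cMT} equals $(2\pi)^3\sum_nF_{2n}\,\de_{p_0}s_{2n,0}(0,0)$, which is \eqref{eq:c} by lemma \ref{lem:M}.
\end{proof}

\end{document}
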